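\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hp}{\tfrac{\pi}{2}}
\newcommand{\thp}{\tfrac{3\pi}{2}}
\newcommand{\Gb}{\overline{G}}

\title{Invariant graphs and ballistic orbits of ABC flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this work, we characterize the ABC flows that have an orbit which is periodic up to a translation by $2\pi$ in a given coordinate. For all positive $A$, $B$, $C$, such an orbit exists if and only if no invariant Lipschitz graph blocks the motion in that coordinate. For flows without stagnation points, we prove that the absence of invariant graphs forces infinitely many closed orbits in every homology class of the three-torus. We also find the sharp asymptotic threshold for existence when one coefficient is small. The proofs are not computer-assisted.
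\end{abstract}

\begin{center}
{\bf\small Key words}
{\small ABC flows $\cdot$ Ballistic orbits $\cdot$ Invariant tori $\cdot$ Connecting orbits $\cdot$ Reversibility}
\end{center}

\section{Introduction}

This paper is about the orbits of Arnold--Beltrami--Childress (ABC) flows that repeat themselves up to a translation. Three questions motivate it. The first is to decide for which parameters such a ballistic orbit exists along a coordinate axis. The second is to find which other translations occur. The third is to locate the parameters at which ballistic motion disappears.

ABC flows have a large literature, and we refer to \cite{Dombre} for their symmetries, stagnation points and numerically observed dynamics. Resonant orbits and invariant tori near the integrable cases are studied in \cite{ZKLH,HZD}. Szumi\'nski and Llibre \cite{SL} recently constructed elliptic and hyperbolic closed orbits when two coefficients are small. The survey \cite{XYR} explains the role of ballistic orbits in front propagation.

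Closest to the present work are three results for $B=C=1$. An orbit which is periodic up to the translation $(2\pi,0,0)$ was obtained by Xin, Yu and Zlato\v{s} \cite{XYZ} for $A=1$ (and for nearby parameters), by McMillen, Xin, Yu and Zlato\v{s} \cite{MXYZ} for small $A$, and by Breden and Lessard \cite{BL}, with computer assistance, for $A=0.1,0.2,\dots,1$. For $A=1$, the last paper also gives an orbit whose smallest translation is $(4\pi,0,0)$.

Our approach is guided by the theory of twist maps of the torus. There, Addas-Zanata \cite{AZ} showed that the absence of rotational invariant circles produces periodic orbits that drift vertically. Related questions for geodesic flows are raised in \cite{Sch}. These results do not apply directly, since an ABC flow has zero mean and hence no closed global cross-section. We work instead in an explicit region whose boundary is controlled by the symmetries of the flow. The idea of shooting between symmetry lines comes from \cite{XYZ}, and the theorems of Birkhoff and Moser on invariant curves are quoted where they are needed.

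In this paper we consider, for $A,B,C>0$, the system
\begin{equation}\label{eq:ABC}
x'=A\sin z+C\cos y,\qquad y'=B\sin x+A\cos z,\qquad z'=C\sin y+B\cos x .
\end{equation}
Other signs of the coefficients reduce to this case by translations. We call $k\in\Z^3$ a \emph{shift} if some nonconstant solution satisfies $\sigma(t+\tau)=\sigma(t)+2\pi k$ for some $\tau>0$ and all $t$. If $\tau$ is the least period of $\sigma$ in $\T^3=(\R/2\pi\Z)^3$, then $k$ is the \emph{minimal shift} of $\sigma$. We prove the following.
\begin{itemize}
\item For all parameters, $(1,0,0)$ is a shift if and only if there is no invariant Lipschitz graph $x=f(y,z)$ over $\T^2$ (Theorem~\ref{th:iff}). This is the case for $B=C=1$ and every $A>0$.
\item If $B^2>A^2+C^2$ and there is no such graph, then every $k\in\Z^3$ is the minimal shift of infinitely many closed orbits (Theorem~\ref{th:all}). This is the case whenever $A,B,C$ are the sides of an obtuse triangle with longest side $B$.
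\item As $A/C\to0$, the shift $(1,0,0)$ disappears at $B-C=(1+o(1))\sqrt{8\pi AC/\log(C/A)}$ (Theorem~\ref{th:threshold}).
\end{itemize}

Section~\ref{sec:reform} collects the symmetries and solves a shooting problem. In Section~\ref{sec:framework} we introduce the region mentioned above and state an alternative for flows without stagnation points, which is proved in Section~\ref{sec:alternative}. The threshold is computed in Section~\ref{sec:para}, and the three theorems are deduced in Section~\ref{sec:applications}.

\section{Reformulations of the problem}\label{sec:reform}

\subsection{Symmetries}

The map
\begin{equation}\label{eq:swap}
(x,y,z)\mapsto(z+\hp,\;y-\hp,\;\hp-x)
\end{equation}
conjugates the flows with parameters $(A,B,C)$ and $(B,A,C)$, and turns the shift $(k_1,k_2,k_3)$ into $(k_3,k_2,-k_1)$. Until Section~\ref{sec:applications} we therefore study motion in the $z$ direction, which we regard as vertical.

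We write $U=(u,v,w)$ for the right-hand side of \eqref{eq:ABC}. Along solutions,
\begin{equation}\label{eq:uvw}
u'=B(v\cos x-w\sin x),\quad v'=C(w\cos y-u\sin y),\quad w'=Cv\cos y-Bu\sin x .
\end{equation}
Hence, for every constant $c$,
\begin{equation}\label{eq:E}
E_c:=u+B(z-c)\sin x\qquad\text{satisfies}\qquad E_c'=B\cos x\,\bigl(v+(z-c)u\bigr).
\end{equation}
The following involutions send solutions to solutions and reverse time:
\begin{align*}
S(x,y,z)&=(2x_0-x,\,2y_0-y,\,z), &&\cos x_0=\sin y_0=0,\\
R_0(x,y,z)&=(x,\,2y_0-y,\,-z), &&\cos y_0=0,\\
R_1(x,y,z)&=(2x_0-x,\,y,\,\pi-z), &&\sin x_0=0 .
\end{align*}
An orbit through a fixed point of one of them is symmetric under it. The fixed lines of the maps $S$ are called \emph{axes}. Those of $R_0$ and $R_1$ form the sets $\Gamma_0=\{\cos y=0,\ z=0\}$ and $\Gamma_1=\{\sin x=0,\ z=\hp\}$. By $S$, the vector $(0,0,1)$ is a shift if and only if $(0,0,-1)$ is. Finally,
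\[
J(x,y,z)=(y+\hp,\;x-\hp,\;\hp-z)
\]
conjugates the flows with parameters $(A,B,C)$ and $(A,C,B)$. It exchanges $u$ with $v$, and $\sin x$ with $\cos y$.

\subsection{A shooting problem}

The next statement covers, in particular, all flows with stagnation points.

\begin{proposition}\label{prop:shoot}
If $A\le B+C$, then $(0,0,1)$ is a shift.
\end{proposition}

\begin{proof}
It suffices to find a solution with $\sigma(0)\in\Gamma_0$ and $\sigma(T)\in\Gamma_1$, $T>0$. Indeed, then $\sigma(t+2T)=R_1R_0\sigma(t)$, and $(R_1R_0)^2$ is the translation by $(0,0,2\pi)$. With $a=-x$ and $b=y-\hp$, we have
\begin{gather*}
-a'=u=A\sin z-C\sin b,\quad b'=v=A\cos z-B\sin a,\quad z'=w=B\cos a+C\cos b,\\
u'=B(v\cos a+w\sin a),\qquad v'=-C(w\sin b+u\cos b).
\end{gather*}
Start from $(a,b,z)=(s,0,0)$, where $0<s<s_*:=\arcsin\min(1,A/B)$. Let $T$ be the first time at which $a=0$, $v=0$ or $b=\hp$. On $[0,T]$, the function $u$ increases from $0$, so $a$ decreases and $T$ is finite. Moreover $z$ increases, and $z\le\hp$ because $A\cos z\ge v\ge0$.

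Whenever $z=b$,
\[
(z-b)'=B(\cos a+\sin a)-(A-C)\cos z\ge B(\cos a+\sin a-\cos z)>0 .
\]
Thus $b<z\le\hp$ on $(0,T]$. At time $T$ we therefore have $a=0$ or $v=0$, with $a'<0$ and $v'<0$. It follows that $O_1=\{s:v(T)>0\}$ and $O_2=\{s:a(T)>0\}$ are open and disjoint. Since $T\to0$ as $s\to0$, small values of $s$ belong to $O_1$.

We claim that values close to $s_*$ belong to $O_2$. If $A\le B$, the solution with $s=s_*$ has $v(0)=v'(0)=0$ and $v''(0)<0$, so $T\to0$ as $s\to s_*$, which gives the claim. If $A>B$, the solution with $s=s_*=\hp$ has $v(0)>0$ and $(z+a)'(0)=C$. For $s$ near $s_*$ we thus have $z+a>\hp$ at some time in $(0,T)$. This inequality persists up to $T$, because $z+a=\hp$ implies
\[
(z+a)'=C(\cos b+\sin b)-(A-B)\sin z>0 .
\]
Hence $a(T)>0$, as claimed.

By connectedness, some $s$ gives $a(T)=v(T)=0$. Then $z(T)=\hp$, so $\sigma(T)\in\Gamma_1$.
\end{proof}

\section{General framework for flows without stagnation points}\label{sec:framework}

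\subsection{Preliminaries}

In Sections~\ref{sec:framework} and~\ref{sec:alternative} we assume that $A^2>B^2+C^2$. Then
\[
N:=u\sin z+v\cos z\ge A-\sqrt{B^2+C^2}>0 .
\]
So there is a unique angle $\varphi$ with $(u,v)=\sqrt{u^2+v^2}\,(\sin\varphi,\cos\varphi)$ and $|\varphi-z|<\hp$. Since $\partial_z\varphi=AN/(u^2+v^2)>0$, we may use $(x,y,\varphi)$ as coordinates. The maps $S$, $R_0$ and $J$ change $\varphi$ into $\varphi$, $-\varphi$ and $\hp-\varphi$ respectively.

\begin{definition}
Let $G$ be the open set
\[
\{0<\varphi<\hp\}\ \cup\ \{-\hp<\varphi\le0,\ \sin x<0<\cos y\}\ \cup\ \{\hp\le\varphi<\pi,\ \cos y<0<\sin x\}.
\]
The complement of $\Gb$ consists of two open sets $D^-\subset\{\varphi<0\}$ and $D^+\subset\{\varphi>\hp\}$. We call $\partial D^-$ the \emph{floor} and $\partial D^+$ the \emph{ceiling}. The planes $\sin x=0$ are the \emph{$x$-walls}, and the planes $\cos y=0$ are the \emph{$y$-walls}.
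\end{definition}

The maps $S$ preserve $G$, $D^-$ and $D^+$. The map $J$ preserves $G$ and exchanges $D^-$ with $D^+$, the coefficients $B$ and $C$ being exchanged too. The central result of the paper is the following alternative.

\begin{theorem}\label{th:alt}
Assume that $A^2>B^2+C^2$.
\begin{itemize}
\item[(a)] If some orbit goes from $D^-$ to $D^+$, then every $k\in\Z^3$ is the minimal shift of infinitely many closed orbits in $\T^3$.
\item[(b)] Otherwise $\Gb$ contains an invariant graph $z=f(x,y)$, with $f:\T^2\to\R$ Lipschitz.
\end{itemize}
\end{theorem}

In the strip $-\pi<x<0$ we use the variables $\xi=x+\hp$ and $\eta=y-\pi$, in which
\[
u=A\sin z-C\cos\eta,\qquad v=A\cos z-B\cos\xi,\qquad w=B\sin\xi-C\sin\eta .
\]
We also set
\begin{align*}
g&=v\sin\xi+w\cos\xi=A\cos z\sin\xi-C\sin\eta\cos\xi,\\
K&=v\cos\xi-w\sin\xi=A\cos z\cos\xi+C\sin\eta\sin\xi-B .
\end{align*}
From \eqref{eq:uvw} we get $u'=Bg$ and
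\begin{align}
g'&=-Cv\cos\eta\,\cos2\xi/\cos\xi &&\text{where } u=g=0,\label{eq:g}\\
K'&=-Cg\cos\eta\,\cos2\xi-u\,(g+w\cos\xi) &&\text{where } K=0.\label{eq:K}
\end{align}
If $\varphi=0$, then $\cos z\ge|\sin\eta|$. Therefore
\begin{equation}\label{eq:tan}
\varphi=0\ \text{ and }\ \pm g\le0\quad\Longrightarrow\quad\pm\tan\xi\le C/A<1 .
\end{equation}
We also note that $u$ cannot vanish identically along an orbit. Otherwise $x$ would be constant, $y$ would take all values, and $u'/B=A\cos z\cos x-C\sin y\sin x$ would vanish. At $y=0$ this gives $\cos x=0$, and at $y=\hp$ we get a contradiction. By analyticity, $x$ is strictly increasing on any time interval where $u\ge0$.

\subsection{Contacts with the boundary}

Each statement about the floor has a counterpart for the ceiling, obtained by applying $J$.

\begin{lemma}\label{lem:graze}
Let a solution stay in $\Gb$ on an open time interval. If it meets the floor during this interval, then at the contact point either $\varphi=0$ and $\sin x>0$, or $\sin x<0$ and the point lies on $\Gamma_0$. Consequently, the solution meets the walls only with $0\le\varphi\le\hp$, and it crosses $x$-walls with $u>0$ and $y$-walls with $v>0$.
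\end{lemma}

\begin{proof}
We exclude the other points of the floor one type at a time.

If $\varphi=0$ on an $x$-wall, then $x''=Bv\cos x$. So $\sin x>0$ just before and just after the contact, while $u$ changes sign. Thus the solution meets $D^-$.

If $\varphi=0$, $\sin x<0$ and $\cos y<0$, then $u$ has a local minimum, so $g=0\le g'$. This contradicts \eqref{eq:g} and \eqref{eq:tan}. The case $\varphi=-\hp$, $\sin x<0<\cos y$ reduces to this one by $JR_0$.

If $\varphi<0$ on a wall, then $u<0$, and the solution has to stay in $\{\sin x\le0\le\cos y\}$ near the contact. This is impossible if it crosses a wall transversally. Otherwise it is on a $y$-wall with $v=0$ and $y''=-Cu\sin y$, so $\cos y<0$ at nearby times, which is again impossible.

The last assertion follows from the first one and its counterpart for the ceiling.
\end{proof}

\begin{lemma}\label{lem:E}
Suppose that $\varphi=0$ and $0<x\le\hp$ at time $0$. Then, in backward time, the solution leaves $\Gb$ through the floor, and $0<x\le x(0)$ and $\varphi<\hp$ up to and including the exit time. If instead $\hp\le x(0)<\pi$, the same holds in forward time, with $x(0)\le x<\pi$.
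\end{lemma}

\begin{proof}
The second statement follows from the first by $S$. Let $c=z(0)$, so that $|c|<\hp$ and $|\sin c|\le C/A$. Suppose that the solution lies in $\Gb\cap\{0<x<\pi\}$ on $(t_0,0]$. On $[t_0,0)$ we then have $u\ge0$, $z>-\hp$ and $0\le x<x(0)$. We claim that $E_c<0$ on $[t_0,0)$.

Since $E_c(0)=0$, this holds near $0$ by \eqref{eq:E}. Suppose that $t_1<0$ is the last zero of $E_c$. On $(t_1,0)$ we have $z<c$. At $t_1$, put $d=c-z\in[0,\pi)$ and $b=B\sin x\ge0$, so that $u=bd$. Then
\[
A\cos z=A(1+\sin z)\tan\Bigl(\frac\pi4-\frac z2\Bigr)>u\tan\frac d2 ,
\]
and hence
\[
v-du=A\cos z+b-bd^2>b\Bigl(1+d\tan\frac d2-d^2\Bigr)\ge0
\]
by the inequality proved in the Appendix. So $E_c'(t_1)>0$, a contradiction.

The claim gives $x>0$ and $z<c$ on $[t_0,0)$. Together with $u\ge0$, this yields $|\sin z|\le C/A$, so $A\cos z>B$ and $\varphi<\hp$. Finally, the solution cannot stay in $\Gb$ for all negative times, because $x$ would converge and a limit orbit would have $u\equiv0$.
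\end{proof}

\subsection{The hyperbolic orbits}

\begin{proposition}\label{prop:gamma}
Exactly one complete orbit $\gamma_0$ lies in $\Gb\cap\{-\pi\le x\le0\}$. It has shift $(0,1,0)$, satisfies $v>0$, avoids the ceiling and the $x$-walls, and is hyperbolic with positive multipliers. Every half-orbit in $\Gb$ on which $x$ is bounded converges to a translate of $\gamma_0$.
\end{proposition}

\begin{proof}
\emph{Existence.} We use Wa\.zewski's argument in the box $|\xi|,|\eta|\le\hp$, $0\le\varphi\le\hp$. Orbits leave it in finite time, because $u+v$ is bounded below there by a positive constant. By Lemma~\ref{lem:graze} they cannot touch its boundary without leaving. Hence the exit point depends continuously on the initial point along the segment $\xi=\eta=0$. By \eqref{eq:g} and $J$, the two ends of this segment exit at once. So some exit point lies on an edge of the face $\varphi=0$. At that point $\xi,\eta\ge0$ and $g\le0$, which forces $\eta=\hp$ and $z=0$. Reflecting this arc by $S$ and $R_0$ gives an orbit with shift $(0,1,0)$ in the required set.

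\emph{A priori bounds.} Let $\Lambda_0$ be the union of all complete orbits in that set. It is compact modulo translations in $y$, and invariant under $(\xi,\eta,z)\mapsto(-\xi,-\eta,z)$. By Lemmas~\ref{lem:graze} and~\ref{lem:E} and their counterparts for the ceiling, $|\xi|<\hp$ and $|\varphi|<\hp$ on $\Lambda_0$. Hence $v>0$ and $|z|<\hp$, and we can parameterize orbits by $\eta$. Lemma~\ref{lem:graze} also gives $u>0$ and $z>0$ where $\cos\eta>0$, and $z\ge0$ on the $y$-walls. Applying \eqref{eq:tan} at the extrema of $\xi$, we get $|\tan\xi|\le C/A$, so $\cos2\xi>0$ on $\Lambda_0$.

\emph{Step 1: on $\Lambda_0$, $\xi<0$ at $\eta=-\hp$, and $\xi>0$ at $\eta=\hp$.} By symmetry it suffices to prove the first inequality. Take an orbit that maximizes $\xi(-\hp)$, and suppose that this value is nonnegative. We use
\[
E_0=u-Bz\cos\xi,\qquad E_0'=B\sin\xi\,(v+zu),\qquad\partial_zE_0=v .
\]
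At $\eta=-\hp$ we have $E_0\ge A(\sin z-z\cos z)\ge0$. So $\xi$, $E_0$ and $z$ are positive on $(-\hp,\hp]$. The mirror orbit $(\xi^*,z^*)(\eta)=(\xi,-z)(\pi-\eta)$ thus has $\xi^*\ge0$ and $E_0^*\le0$ on $[\hp,\thp]$.

The inequalities $\xi>\xi^*$ and $E_0>0$ hold just after $\eta=\hp$. Consider the first $\eta\le\thp$ at which one of them fails. If $\xi=\xi^*$ there, then $E_0\ge E_0^*$ gives $z\ge z^*$, and $z\neq z^*$ because the two orbits are distinct. Since $d\xi/d\eta=\tan\varphi$ increases with $z$, the difference $\xi-\xi^*$ is increasing, which is absurd. If $\xi>\xi^*$ and $E_0=0$, then $zu\ge0$ and $E_0'>0$, which is also absurd. Therefore $\xi(\thp)>\xi^*(\thp)=\xi(-\hp)$, contradicting maximality.

\emph{Step 2: $K>0$ on $\Lambda_0$.} At $\eta=\hp$ we have $\xi>0$ and $w=B\sin\xi-C<0$, so $K>0$. Suppose that $K\le0$ at some point. Then $\xi\neq0$, and by symmetry we may assume $\xi>0$. Note that $K\le0<\xi$ implies $w>0$ and $g>0$. There are three cases.
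\begin{itemize}
\item $|\eta|<\hp$. In forward time $\xi$ increases, and $K\le0$ persists by \eqref{eq:K}. So $K\le0$ at $\eta=\hp$, a contradiction.
\item $\hp<\eta<\thp$ and $u\le0$. By \eqref{eq:K} and $u'=Bg$, the conditions $K\le0$, $u\le0$, $\xi>0$ persist in backward time. Again $K\le0$ at $\eta=\hp$.
\item $\hp<\eta<\thp$ and $u>0$. Since $u'=Bg$ and $w'=Bu\cos\xi-Cv\cos\eta$, the functions $u$, $w$ and $\xi$ increase until $\eta=\thp$. This contradicts Step~1.
\end{itemize}

\emph{Step 3: uniqueness.} The functions $v$ and $K$ are also positive on $R_0\Lambda_0$. We claim that if two distinct orbits in $\Lambda_0\cup R_0\Lambda_0$ satisfy $\xi_2\ge\xi_1$ and $z_2\ge z_1$ at some $\eta$, then both inequalities are strict for all larger $\eta$. If $\xi_2=\xi_1$ and $z_2>z_1$, then $\xi_2-\xi_1$ is increasing, as in Step~1. If $z_2=z_1=z$ and $\xi_{2}=\bar\xi+e$, $\xi_1=\bar\xi-e$ with $e>0$, then
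\[
w_2v_1-w_1v_2=2B\sin e\,\bigl(A\cos z\cos\bar\xi+C\sin\eta\sin\bar\xi-B\cos e\bigr).
\]
This is positive, because $\cos e\,(A\cos z\cos\bar\xi+C\sin\eta\sin\bar\xi)-B=\frac12(K_1+K_2)>0$. So $z_2-z_1$ is increasing, and the claim follows.

Now compare an orbit of $\Lambda_0$ with its mirror image in a wall $\eta=\eta_0$. If $z(\eta_0)>0$, we get $\xi(\eta_0+\pi)>\xi(\eta_0-\pi)$. If $z(\eta_0)=0$, the orbit is symmetric, and since $z\ge0$ on all $y$-walls, $z$ vanishes on all of them. Orbits that maximize or minimize $\xi(-\hp)$ must be of the second kind, and by the claim there is only one such orbit. Hence $\Lambda_0$ is a single orbit.

\emph{Conclusion.} The variational equation for $(\xi,z)$ as a function of $\eta$ has the positive off-diagonal entries $AN/v^2$ and $BK/v^2$. So the monodromy matrix has positive entries. Its determinant is $1$ because volume is preserved, and hyperbolicity follows from Perron's theorem.

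By Lemma~\ref{lem:graze}, a half-orbit in $\Gb$ with bounded $x$ eventually stays between two consecutive $x$-walls. If $\sin x>0$ there, $x$ is monotone and a limit orbit has $u\equiv0$, which is impossible. Otherwise the limit set is a translate of $\Lambda_0$.
\end{proof}

\begin{remark}\label{rem:branches}
Write $z=\zeta(y)$ along $\gamma_0$. The eigenvectors of a positive $2\times2$ matrix have nonzero entries. So the local stable and unstable manifolds of $\gamma_0$ each have an \emph{inner} branch in $\{z>\zeta(y)\}$ and an \emph{outer} branch in $\{z<\zeta(y)\}$. Points near $\gamma_0$ with $z>\zeta(y)$ have $v>0$, and $u>0$ if $\cos y\le0$. Thus the inner branches, and the sector between them, lie locally in $G$. Orbits of the outer branches have $u<0$ on the $y$-walls, so they meet $D^-$ arbitrarily close to $\gamma_0$.

Applying $J$, we obtain an orbit $\gamma_1$ with shift $(1,0,0)$ and the corresponding properties. We denote by $\gamma_1^m$ its translate in $\{\hp<y-2\pi m<\thp\}$.
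\end{remark}

The last lemma of this section shows that an orbit cannot bounce off one side of $G$ and then reach the other side, unless it has just come from outside.

\begin{lemma}\label{lem:bounce}
\begin{itemize}
\item[(a)] Let $\sigma(0)$ lie on the floor. Suppose that in forward time $\sigma$ reaches $\varphi=\hp$ without leaving $\Gb$, or that $\sigma((0,\infty))\subset G$. Then $\sigma(t)\in D^-$ for some $t<0$ such that $\varphi<\hp$ and $x\notin[\hp,\pi]+2\pi\Z$ on $[t,0]$.
\item[(b)] Let $\sigma(0)$ lie on the ceiling. Suppose that in backward time $\sigma$ reaches $\varphi=0$ without leaving $\Gb$, or that $\sigma((-\infty,0))\subset G$. Then $\sigma(t)\in D^+$ for some $t>0$ such that $\varphi>0$ and $y\notin[-\hp,0]+2\pi\Z$ on $[0,t]$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (b) follows from (a) by $S$ and $J$. In (a), Lemma~\ref{lem:E} excludes $x(0)\in[\hp,\pi)$ modulo $2\pi$. The value $x(0)=\pi$ is excluded too, since then $x<\pi$ and $u<0$ for small $t>0$. If $\sigma$ meets $D^-$ at arbitrarily small negative times, we are done. Otherwise Lemma~\ref{lem:graze} applies. If $\sin x(0)>0$, we conclude by Lemma~\ref{lem:E}.

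There remains the case $\sigma(0)\in\Gamma_0$, $-\pi<x(0)<0$. Let $t_1$ be the first positive time at which $\varphi=\hp$, or $\sigma$ lies on a wall with $\varphi>0$. This time exists under either hypothesis, because by Proposition~\ref{prop:gamma} a half-orbit in $G$ cannot avoid all walls. By Lemma~\ref{lem:graze}, $\varphi>-\hp$ and $-\pi<x\le0$ on $[0,t_1]$. Since $\sigma(-t)=R_0\sigma(t)$, we have $\varphi<\hp$ and $-\pi<x\le0$ on $[-t_1,0]$. At time $-t_1$, either $\varphi=-\hp$, or $\sigma$ lies on a wall with $\varphi<0$. By Lemma~\ref{lem:graze}, $\sigma$ meets $D^-$ at times arbitrarily close to $-t_1$.
\end{proof}

\section{Proof of the alternative}\label{sec:alternative}

In the first three subsections we assume that some orbit goes from $D^-$ to $D^+$, and we prove Theorem~\ref{th:alt}(a). Part (b) is proved in the last subsection.

\subsection{The unstable manifold reaches the ceiling}

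\begin{proposition}\label{prop:reach}
Some orbit of the inner unstable branch of $\gamma_0$ meets $\partial G$, and its first contact is on the ceiling.
\end{proposition}

\begin{proof}
Call \emph{transit} an orbit segment $\sigma:[t_-,0]\to\Gb$ that starts on the floor with $x\ge\pi$ and ends on the ceiling. Transits exist by assumption. By Lemmas~\ref{lem:bounce}(a) and~\ref{lem:graze}, each transit lies in $\{x>\pi\}$, and extends backward within $\{x>\pi,\ \varphi<\hp\}$ to a point of $D^-$. Let $x_*$ be the infimum of $x(0)$ over all transits.

Suppose that the transits with $x(0)\le x_*+1$ have bounded duration. Then the set $\mathcal E$ of endpoints of transits with $x(0)=x_*$ is nonempty, and compact modulo translations in $y$. Let $\sigma$ be a transit ending at $e\in\mathcal E$. By Lemma~\ref{lem:bounce}(b), $x$ is strictly increasing after the first contact of $\sigma$ with the ceiling. By minimality, this first contact is $e$.

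Let $e'\in\overline{D^+}$ be at distance $O(\varepsilon)$ from $e$. The solution equal to $e'$ at time $0$ stays $O(\varepsilon)$-close to the extension of $\sigma$. It therefore contains a transit which ends at a time $t_\varepsilon\le0$, where $t_\varepsilon\to0$ as $\varepsilon\to0$. On $[t_\varepsilon,0]$ it has $u\ge-O(\varepsilon)$, so
\[
x(t_\varepsilon)\le x(e')+o(\varepsilon).
\]
Consequently, for small $\varepsilon>0$, the point $e-(\varepsilon,0,0)$, written in the coordinates $(x,y,\varphi)$, is not in $\overline{D^+}$. By the definition of $G$, this means that $x\in\pi+2\pi\Z$, $\cos y<0$ and $\varphi<\pi$ at every $e\in\mathcal E$.

Now take $e'=e+(0,\varepsilon,0)$, which lies on the ceiling. Since $u>0$ near $e$, minimality forces $t_\varepsilon=0$, so $e'\in\mathcal E$. This is absurd if $e$ maximizes $y$ on $\mathcal E\cap\{\hp\le y\le\thp\}$.

Hence the durations are unbounded. Translating in $y$ and passing to a limit, we obtain a solution $\sigma:(-\infty,0]\to\Gb\cap\{x\ge\pi\}$ that ends on the ceiling. By Lemma~\ref{lem:graze}, $x$ is bounded along it. By Proposition~\ref{prop:gamma} and Remark~\ref{rem:branches}, it lies on the inner unstable branch of a translate of $\gamma_0$. It avoids the floor by Lemma~\ref{lem:bounce}(a).
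\end{proof}

\subsection{A connecting orbit}

We write $\gamma\to\gamma'$ if the unstable manifold of $\gamma$ \emph{crosses} the stable manifold of $\gamma'$. This means that, in a local section, the first curve passes from one side of the second curve to the other at an isolated intersection point. Transversality is not required.

\begin{proposition}\label{prop:connect}
We have $\gamma_0\to\gamma_1^m$ for some $m\in\Z$.
\end{proposition}

\begin{proof}
We say that an orbit is \emph{stopped at level $m$} if it lies in $G$ from $t=-\infty$ until it meets the ceiling, at a point with $0<y-2\pi m<\thp$. We say that it is \emph{trapped at level $m$} if it lies in $G$ and converges to $\gamma_1^m$. By Lemma~\ref{lem:bounce}(b), an orbit that lies in $G$ until it meets the ceiling is stopped at some level. It then enters $D^+$ while $\varphi>0$ and $y$ remains in the same interval. So nearby orbits, followed from a nearby point of $G$, also have their first contact on the ceiling, at the same level. We refer to this property as stability.

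Parameterize the orbits of the inner unstable branch of $\gamma_0$ analytically by $s\in\R$, in such a way that $\sigma_{s+1}$ is the translate of $\sigma_s$ by $(0,2\pi,0)$. By Proposition~\ref{prop:reach}, some $\sigma_{s_0}$ is stopped at a level $m$. Let $I\ni s_0$ be the maximal open interval of parameters whose orbits are stopped or trapped at level $m$. Since $s_0+1\notin I$, the number $s_1=\sup I$ is finite.

\emph{Step 1: $\sigma_{s_1}$ is trapped at level $m$.} Suppose that $\sigma_{s_1}$ reaches the ceiling without leaving $\Gb$. By Lemma~\ref{lem:bounce}(a) it avoids the floor until then, so it is stopped. By stability its level is $m$, and $I$ is not maximal. So this does not happen, and the stopping times tend to infinity as $s\to s_1$ in $I$. Thus $\sigma_{s_1}$ lies in $\Gb\cap\{y\le2\pi m+\thp\}$ and converges to some $\gamma_1^{m'}$ with $m'\le m$. As $\varphi$ takes values above $\hp$ on $\gamma_1$, Lemma~\ref{lem:bounce}(a) shows that $\sigma_{s_1}$ avoids the floor. It is therefore trapped at level $m'$.

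Suppose that $m'<m$. For $s\in I$, the orbit $\sigma_s$ crosses the plane $y=2\pi(m'+1)$ exactly once before leaving $G$, and does so transversally. The $x$ coordinate of this point is continuous in $s$. It tends to $+\infty$ as $s\to s_1$, because $\sigma_s$ first follows $\gamma_1^{m'}$ for a long time and $x$-walls are only crossed to the right. Hence some $\sigma_s$ with $s\in I$ meets an axis before leaving $G$. By the symmetry $S$, this orbit stays in $G$ forever and has $y\to+\infty$. This contradicts $s\in I$.

\emph{Step 2: the manifolds cross.} On a section close to $\gamma_1^m$, let $d(s)$ be the signed distance from $\sigma_s$ to the local stable manifold. This function is analytic near $s_1$ and vanishes at $s_1$. It is not identically zero, since otherwise all nearby orbits would be trapped. Suppose that it does not change sign at $s_1$. Then all $\sigma_s$ with $s\neq s_1$ near $s_1$ leave a small neighbourhood of $\gamma_1^m$ along the same unstable branch $W$. We show that they are all stopped at level $m$, which contradicts the maximality of $I$.

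If $W$ is the outer branch, this follows from Remark~\ref{rem:branches}. Let $W$ be the inner branch. Then these orbits stay in $G$ while they pass $\gamma_1^m$, and every orbit of $W$ is a limit of $x$-translates of orbits $\sigma_s$ with $s\in I$. So it stays in $\Gb\cap\{\hp\le y-2\pi m\le\thp\}$, either forever or until it meets the ceiling. The first option is excluded by the uniqueness in Proposition~\ref{prop:gamma}. By Lemma~\ref{lem:bounce}, every orbit of $W$ is therefore stopped at level $m$. Stability and the compactness of a fundamental domain of $W$ finish the proof.
\end{proof}

\subsection{The periodic orbits}

That topological crossings suffice to produce closed orbits is well known (see \cite{BW}). We include the argument in order to keep track of the shifts.

\begin{proof}[Proof of Theorem~\ref{th:alt}(a)]
We work in $\T^2\times\R$ and define $\gamma_{j+2}=R_1R_0\gamma_j$ for $j\in\Z$. The shift $e_j$ of $\gamma_j$ satisfies $e_0=(0,1,0)$, $e_1=(1,0,0)$ and $e_{j+2}=-e_j$. Moreover $\gamma_{j+4}=\gamma_j+(0,0,2\pi)$. From $\gamma_0\to\gamma_1$ we get $\gamma_1\to\gamma_0$ by $S$, and then $\gamma_1\to\gamma_2$ and $\gamma_2\to\gamma_1$ by $R_1$. Hence $\gamma_j\to\gamma_{j\pm1}$ for all $j$.

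Given $k\in\Z^3$, choose integers $j_1=0,j_2,\dots,j_{M+1}=4k_3$ that differ successively by $\pm1$ and take every value modulo $4$. The corresponding connections form a cycle in $\T^3$. By the Hartman--Grobman theorem, the return map near $\gamma_{j_i}$ is $(p,q)\mapsto(\lambda_ip,\lambda_i^{-1}q)$ in suitable continuous coordinates, with $\lambda_i>1$. The $i$-th connection gives a transition map $(P_i,Q_i)$ that sends a point $(p_i,0)$ to a point $(0,q_{i+1})$, and $P_i(\cdot,0)$ changes sign at $p_i$. For integers $n_i$, consider the cyclic system
\[
P_i(a_i,\lambda_i^{-n_i}b_i)=\lambda_{i+1}^{-n_{i+1}}a_{i+1},\qquad Q_i(a_i,\lambda_i^{-n_i}b_i)=b_{i+1},\qquad i\in\Z/M\Z,
\]
on the box $|a_i-p_i|\le\varepsilon$, $|b_i-q_i|\le\varepsilon'$, with $\varepsilon\ll\varepsilon'\ll1$. If all $n_i$ are large, the Poincar\'e--Miranda theorem provides a solution. It corresponds to a closed orbit that follows the cycle and makes $n_i$ turns near $\gamma_{j_i}$. Its shift is $k^0+\sum_in_ie_{j_i}$, where $k^0$ does not depend on the $n_i$ and $k^0_3=k_3$.

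We can choose large $n_i$ for which this shift equals $k$. Adding the same integer $n$ to $n_1$ and to one $n_i$ with $j_i\equiv2\pmod4$ does not change the shift. For large $n$, the longest passage near $\gamma_0$ occurs only once in the cycle, so $k$ is the minimal shift. The periods tend to infinity with $n$, so we obtain infinitely many orbits.
\end{proof}

\subsection{The invariant graph}

We use Birkhoff's theorem in the following form \cite{Her,Mat}. Let $F$ be a finite composition of area-preserving positive twist diffeomorphisms of $\T\times\R$, with uniform twist. Let $\Omega$ be an invariant open annulus, equal to the interior of its closure, such that $\T\times(-\infty,a]\subset\Omega\subset\T\times(-\infty,b)$ for some $a<b$. Then $\partial\Omega$ is a Lipschitz graph, whose constant is controlled by the bounds on the twist maps.

\begin{proof}[Proof of Theorem~\ref{th:alt}(b)]
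No orbit goes from $D^-$ to $D^+$, and by $S$ none goes from $D^+$ to $D^-$. Let $\Lambda$ be the boundary, in $\T^2\times\R$, of the union of all orbits that meet $D^-$. It is a compact invariant subset of $\Gb$ which separates the two ends.

We first construct a time variable near $\Lambda$. Let $\rho$ be a smooth function, zero on $(-\infty,0]$ and positive on $(0,\infty)$. Put $a(x)=\varepsilon+\rho(\sin x)$ and $b(y)=\varepsilon+\rho(\cos y)$. We claim that $au+bv>0$ on $\Lambda$ for small $\varepsilon>0$. This is clear where $0\le\varphi\le\hp$. On the compact set $\Lambda\cap\{\varphi\le0,\ \sin x\le0\le\cos y\}$ we have
\[
au+bv=\varepsilon(u+v)+\rho(\cos y)\,v .
\]
By Lemma~\ref{lem:graze}, $v>0$ on this set, and $u=0$ where $\cos y=0$. This proves the claim there, and the remaining part of $\Lambda$ is handled by $J$. Since $-\hp<\varphi<\pi$ on $\Lambda$, it follows that $\Lambda$ lies in the slab $\Sigma=\{|\varphi-\arctan(a/b)|<\hp\}$, on which $au+bv>0$.

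The functions $a$ and $b$ have the same mean, so $q=\int a\,dx$ and $\tau=q+\int b\,dy$ are angular coordinates on $\T^2$. Define $p$ and $H$ by
\[
\alpha:=(u+Bz\sin x)\,dx+(v-Cz\cos y)\,dy=p\,dq-H\,d\tau .
\]
The form $d\alpha$ is the contraction of the volume form with $U$, and $\partial_zp=(au+bv)/(ab)>0$ on $\Sigma$. Hence $(\tau,q,p)$ are coordinates on $\Sigma$, and the orbits are those of the Hamiltonian $H(\tau,q,p)$, with $\tau$ as time. Moreover $H_p=au/(au+bv)$ has positive derivative with respect to $\varphi$, so $H_{pp}>0$.

Choose a compact subslab of $\Sigma$ containing $\Lambda$ in its interior. Extend $H_{pp}$ from it to a smooth positive function on $\T^2\times\R$ which equals $1$ for large $|p|$, and integrate twice. For large $|p|$, the result is $p^2/2$ plus terms that are affine in $p$. Cutting these terms off on $R\le|p|\le2R$ changes $H_{pp}$ by $O(1/R)$. For large $R$ we thus obtain a uniformly convex extension of $H$ which equals $p^2/2$ outside a compact set. Its period maps are finite compositions of uniform twist maps.

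In each section $\tau=\text{const}$, let $O$ be the component of the complement of $\Lambda$ that contains the upper end. Let $\Omega$ be the component of the complement of $\overline O$ that contains the lower end. By Birkhoff's theorem, $\partial\Omega\subset\Lambda$ is a Lipschitz graph, uniformly in $\tau$. The flow maps these graphs onto each other, so their union is an invariant Lipschitz graph over $\T^2$. It lies in $\Lambda$, where the flow was not modified.
\end{proof}

\section{About the range of the parameters}\label{sec:para}

We now decide which case of Theorem~\ref{th:alt} occurs when $B$ is small. For $B=0$, the function $u$ is conserved, and the tori on which $u$ is a constant with $|u|<A-C$ block vertical motion. A small $B$ creates a resonance around $u=0$, and the threshold is reached when this resonance fills the whole family of tori.

\begin{proposition}\label{prop:threshold}
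Let $0<\varepsilon<1$ and $\delta_*=\sqrt{8\pi BC/\log(C/B)}$. The following holds if $B/C$ is small enough, depending only on $\varepsilon$.
\begin{itemize}
\item[(a)] If $A-C\ge(1+\varepsilon)\delta_*$, then $z$ is bounded along every orbit.
\item[(b)] If $B<A-C\le(1-\varepsilon)\delta_*$, then some orbit goes from $D^-$ to $D^+$.
\end{itemize}
\end{proposition}

It suffices to prove each statement along a subsequence of any sequence of parameters with $B/C\to0$. We rescale time so that $A=1$, and we set
\[
\delta=1-C,\qquad\ell=\log(1/\delta),\qquad\mu=\frac{B}{\delta^2\ell}.
\]
If $\delta\to0$, then $\delta_*^2\log(1/\delta_*)\sim4\pi B$. In that case we may assume that $\mu\to\mu_\infty\in[0,\infty]$, with $4\pi\mu_\infty<1$ in (a) and $4\pi\mu_\infty>1$ in (b).

We use Moser's small twist theorem \cite[\S\S32--34]{SM}. Consider maps $(\theta,I)\mapsto(\theta+h\omega(I)+f_1,\ I+f_2)$, with $0<h\le1$ and $\omega'\neq0$, which are real analytic on a fixed complex neighbourhood of an annulus, and such that every essential curve meets its image. If $\sup(|f_1|+|f_2|)/h$ is small enough, such a map has an essential invariant curve.

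\begin{proof}[Proof of Proposition~\ref{prop:threshold}(a)]
In the region $|z|<\hp$ we use $r=u/\delta$ as a variable and $y$ as time:
\[
\frac{dx}{dy}=\frac{\delta r}{v},\qquad\frac{dr}{dy}=\frac B\delta\Bigl(\cos x-\frac wv\sin x\Bigr),\qquad v=\cos z+B\sin x,
\]
where
\begin{equation}\label{eq:cos}
\cos^2z=\bigl(\delta(1-r)+C(1+\cos y)\bigr)\bigl(\delta(1+r)+C(1-\cos y)\bigr).
\end{equation}
Let $F$ be the period map. It has the intersection property, because $U$ is divergence free with zero mean. Fix a small $\kappa>0$, and let $x$ and $r$ be complex, with $|\operatorname{Im}x|\le1$ and $|r|\le1-\kappa$. By \eqref{eq:cos}, $|\cos z|\ge c(\sqrt\delta+|\sin y|)$ for some $c>0$. Since $B=o(\sqrt\delta)$, we have $v=(1+o(1))\cos z$ and $w/v=O(1)$.

If $\delta$ has a positive limit, then $F$ converges to the map $(x,r)\mapsto(x+\delta r\int_0^{2\pi}dy/\cos z,\ r)$, which twists near $r=0$. Moser's theorem applies.

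Suppose that $\delta\to0$. Near $y=0$, formula \eqref{eq:cos} gives $\cos^2z=(y^2+2\delta(1+r))(1+O(\delta+y^2))$, and there is a similar expansion near $y=\pi$. For fixed $r$ we obtain
\begin{equation}\label{eq:int}
\int_0^{2\pi}\frac{dy}{\cos z}=2\ell+O(1),\qquad\int_0^{2\pi}\frac{\sin y}{\cos z}\,dy=0 .
\end{equation}
Put $h=\delta\ell$, so that $B/\delta=\mu h$. During one period, $x$ and $r$ change by $O(h)=o(1)$. Therefore
\[
F(x,r)=(x,r)+h\,(2r,\ 2\pi\mu_\infty\cos x)+o(h).
\]
The limiting vector field is a pendulum, with rotating orbits $r^2=e+2\pi\mu_\infty(1+\sin x)$, $e>0$. For small $e$ they lie in $|r|<1$, because $4\pi\mu_\infty<1$. Their period $\int dx/(2r)$ has negative derivative with respect to $e$. So Moser's theorem applies in the action-angle variables of the pendulum, on a compact range of such $e$.

In both cases, the invariant curve generates an invariant torus that separates the ends of $\T^2\times\R$. Its vertical translates confine every orbit.
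\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:threshold}(b)]
Here $B<\delta=o(\sqrt B)$, so $\ell$ is comparable to $\log(1/B)$. We write $c$ for positive constants that do not depend on the term of the sequence. Fix $x_0<x_1$ in $(-\hp,\hp)$ such that
\[
x_1>0,\qquad2\pi\mu_\infty(\sin x_1-\sin x_0)>1,\qquad\text{and }x_0>0\text{ if }\mu_\infty=\infty .
\]
Let $\psi=\hp-z$ and $E=E_{\pi/2}=u-B\psi\sin x$. In $\Gb$ we have $|\psi|\le\pi$, and
\begin{equation}\label{eq:id}
\delta-E+C(1+\cos y)=1-\cos\psi+B\psi\sin x,\qquad|B\psi|\le\tfrac12(1-\cos\psi)+3B^2 .
\end{equation}
By \eqref{eq:E}, $dE=B\cos x\,(dy-\psi\,dx)$. Consider an arc in $\Gb$ on which $y$ stays in an interval of bounded length and $x$ has total variation $o(1)$. On such an arc, integration by parts gives
\begin{equation}\label{eq:gain}
\Delta E=B\cos x\;\Delta y+o(B).
\end{equation}
We follow the orbit through the point of $G$ with $x=x_1$, $y=\hp$, $E=\delta$ and $z$ close to $0$.

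\emph{The orbit meets $D^+$ in forward time.} Follow it while it stays in $\Gb\cap\{y\le\pi\}$, for a time at most $M/\sqrt B$, with $M$ fixed. By Lemma~\ref{lem:graze}, $y\ge\hp$. As long as the variation of $x$ is at most $1$, we have $E=O(\delta)$ and $u=O(\delta)$. This variation is therefore $O(\delta/\sqrt B)=o(1)$. By \eqref{eq:id} and \eqref{eq:gain},
\[
C(1+\cos y)\ge B\cos x_1\,(y-\hp)-o(B).
\]
Hence $y<\pi$ and $z'=w\ge c\sqrt B$, with $c$ independent of $M$. If $M$ is large, the orbit must leave $\Gb$. It does so through the ceiling, since $E\ge\delta-o(B)>0$, whereas $E\le0$ on the floor when $\sin x>0$.

\emph{The orbit meets $D^-$ in backward time.} Suppose that it does not, and follow it backward while $x\ge x_0$. Denote by $x^{(n)}$ and $E^{(n)}$ its values at $y=\hp-2\pi n$. We claim that, on each successive period of $y$,
\begin{equation}\label{eq:boot}
-\delta/2\le u\le O(\delta),\qquad v\ge c\,(\sqrt B+|\sin y|).
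\end{equation}
As long as these bounds hold, even with worse constants, $x$ varies by $O(\delta\ell)=o(1)$ during the period, and \eqref{eq:gain} applies. In particular,
\begin{equation}\label{eq:step}
E^{(n)}-E^{(n+1)}=(2\pi+o(1))\,B\cos x^{(n)}\ge cB .
\end{equation}
Also $E\le\delta+o(B)$ throughout, and $E\le\delta-cB$ where $\cos y\le-\frac12$. So $u\le O(\delta)$, and \eqref{eq:id} gives $1-\sin z\ge c(B+1+\cos y)$. If $\mu_\infty=\infty$, then $\sin x>0$, so $u\ge0$. If $\mu_\infty<\infty$, then $B=o(\delta)$; since $u\ge0$ on the $y$-walls, we get $u\ge-O(B)=-o(\delta)$. In both cases $1+\sin z=\delta+u+C(1-\cos y)\ge c(B+1-\cos y)$. We recover \eqref{eq:boot}, with constants independent of those assumed, and the claim follows by continuity.

By \eqref{eq:boot} and \eqref{eq:step}, only $O(\delta/B)$ periods can occur, so $x$ has to reach $x_0$. If $\mu_\infty=\infty$, this is impossible, because the total variation of $x$ is $O(\delta^2\ell/B)=o(1)$.

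Let $\mu_\infty<\infty$, and fix a small $\kappa>0$. When $E^{(n)}\le(1-\kappa)\delta$, formula \eqref{eq:int} gives $|x^{(n+1)}-x^{(n)}|\le2\ell E^{(n)}+o(\delta\ell)$. For the other periods we use the bound $O(\delta\ell)$. By \eqref{eq:step}, the total change of $\sin x$ is then at most
\[
\frac{1}{2\pi B}\Bigl(\int_0^\delta2\ell E\,dE+\bigl(O(\kappa)+o(1)\bigr)\delta^2\ell\Bigr)=\frac{1+O(\kappa)+o(1)}{2\pi\mu_\infty}.
\]
For small $\kappa$ this is less than $\sin x_1-\sin x_0$, and we again have a contradiction.
\end{proof}

\section{Applications to ballistic orbits}\label{sec:applications}

We return to the $x$ direction by means of \eqref{eq:swap}, which exchanges $A$ and $B$ in all the preceding statements.

\begin{theorem}\label{th:iff}
For all $A,B,C>0$, the following properties are equivalent.
\begin{itemize}
\item[(i)] There are $\tau>0$ and a solution of \eqref{eq:ABC} such that, for all $t\in\R$,
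\[
x(t+\tau)=x(t)+2\pi,\qquad y(t+\tau)=y(t),\qquad z(t+\tau)=z(t).
\]
\item[(ii)] The coordinate $x$ is unbounded along some solution.
\item[(iii)] There is no invariant graph $x=f(y,z)$ with $f:\T^2\to\R$ Lipschitz.
\end{itemize}
They hold whenever $B\le A+C$, and in particular for $B=C=1$ and every $A>0$.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). The translates of an invariant graph confine every orbit, so (ii) implies (iii). If $B\le A+C$, then (i) holds by Proposition~\ref{prop:shoot}. Otherwise $B^2>A^2+C^2$, and (iii) implies (i) by Theorem~\ref{th:alt}.
\end{proof}

\begin{theorem}\label{th:all}
Suppose that $B^2>A^2+C^2$ and that the equivalent properties of Theorem~\ref{th:iff} hold. Then every $k\in\Z^3$ is the minimal shift of infinitely many closed orbits in $\T^3$. In particular, this conclusion holds whenever $A,B,C$ are the sides of an obtuse triangle, in any order, and for $B=C=1$, $\sqrt2<A\le2$.
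\end{theorem}

\begin{proof}
Property (iii) excludes case (b) of Theorem~\ref{th:alt}. For the last sentence, permute the coordinates cyclically so that the largest coefficient is $B$. Then $B^2>A^2+C^2$ and $B\le A+C$.
\end{proof}

\begin{theorem}\label{th:threshold}
For every $\varepsilon\in(0,1)$ there is $a_0\in(0,1)$ such that the following holds when $0<A\le a_0C$. The properties of Theorem~\ref{th:iff} are true if
\[
B\le C+(1-\varepsilon)\sqrt{\frac{8\pi AC}{\log(C/A)}},
\]
and they are false if
\[
B\ge C+(1+\varepsilon)\sqrt{\frac{8\pi AC}{\log(C/A)}}.
\]
\end{theorem}

\begin{proof}
The range $B\le A+C$ is covered by Theorem~\ref{th:iff}. The rest follows from Proposition~\ref{prop:threshold} and Theorem~\ref{th:alt}(a).
\end{proof}

\begin{remark}
An ABC flow has no stagnation point exactly when one of $A^2$, $B^2$, $C^2$ exceeds the sum of the other two \cite{Dombre}. So, up to a cyclic permutation, Theorem~\ref{th:alt} covers all such flows. When there are stagnation points, as for $A=B=C$, Theorem~\ref{th:iff} gives ballistic orbits along the three axes, but we do not know whether every $k\in\Z^3$ is a shift. Our arguments also do not replace the enclosures of the periods obtained in \cite{BL}.
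\end{remark}

\section*{Appendix}

We prove the inequality used in Lemma~\ref{lem:E}, namely
\[
d\Bigl(d-\tan\frac d2\Bigr)<1\qquad\text{for }0\le d<\pi .
\]
Write $d=\hp+s$ and $\beta=\hp-1$. By convexity, $\tan\frac d2\ge1+s$. The left-hand side is therefore at most $\beta d$, which is less than $1$ for $d\le\frac74$. If $d>\frac74$, then $s>0.17$ and $\tan\frac d2=\sec s+\tan s\ge1+s+\frac{s^2}2$. In that case the left-hand side is at most
\[
\Bigl(\frac\pi2+s\Bigr)\Bigl(\beta-\frac{s^2}2\Bigr)=\frac{\pi\beta}2+\Bigl(\beta s-\frac{\pi s^2}4\Bigr)-\frac{s^3}2\le\frac{\pi\beta}2+\frac{\beta^2}\pi-\frac{s^3}2<0.8967+0.1038-0.0024<1 .
\]

\end{document}
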